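\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}

\begin{document}
\title{\bf\Large A short proof of a Tur\'{a}n bound for pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Mubayi, and Munh\'{a} Correia proved a general upper bound on the density of an
optimally pseudorandom graph with no copy of a given graph $F$. Their proof combines a greedy
embedding with a separate embedding lemma for forests. We give a simpler proof, in which a single
extension step replaces both. The step uses no pseudorandomness: it finds a large sparse pair of
vertex sets in every $F$-free graph, and the bound follows by applying the definition of
jumbledness to this one pair. The exponent $2/3$ for the Petersen graph then takes a few lines.
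\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{SEC:Introduction}

A graph is \textit{$F$-free} if none of its subgraphs is isomorphic to $F$. Tur\'{a}n's problem
asks how many edges such a graph can have, and this note concerns the version in which the graph
must also be pseudorandom. Throughout, $F$ is a fixed graph with $m$ vertices and maximum degree
$\Delta\ge 1$. In a host graph $G$, we write $N(x)$ for the neighborhood of $x$, and $e(X,Y)$ for
the number of adjacent pairs $(x,y)\in X\times Y$.

Pseudorandomness is measured by a notion that goes back to Thomason~\cite{Tho87}. For $p\in[0,1]$
and $\alpha\ge0$, the graph $G$ is \textit{$(p,\alpha)$-jumbled} if
\begin{align}\label{equ:jumbled}
\bigl|e(X,Y)-p|X||Y|\bigr|\le\alpha\sqrt{|X||Y|}\qquad\text{for all } X,Y\subset V(G).
\end{align}
An $n$-vertex graph with $\alpha=O(\sqrt{pn})$ is called optimally pseudorandom (see~\cite{KS06}).
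Following~\cite{LMM22}, let $\mathrm{ex}_{\mathrm{rand}}(n,C,F)$ be the largest number of edges in
an $F$-free graph on $n$ vertices that is $(p,\alpha)$-jumbled for some $p$ and some
$\alpha\le C\sqrt{pn}$, and put
\begin{align*}
\exp(F)=\lim_{C\to\infty}\limsup_{n\to\infty}
\frac{\log\left(\mathrm{ex}_{\mathrm{rand}}(n,C,F)/n\right)}{\log n}.
\end{align*}

The standard bound $\exp(K_t)\le 1-\frac{1}{2t-3}$ is attained for $t=3$ by a construction of
Alon~\cite{Alon94}, and for $t=4$ by a recent construction of Han, Ihringer, and Van
Maldeghem~\cite{HIV26}. Kohayakawa, R\"{o}dl, Schacht, Sissokho, and Skokan~\cite{KRSSS07} obtained
an upper bound for all triangle-free $F$, and Conlon, Fox, and Zhao~\cite{CFZ14} obtained one for
all $F$. The latter is the case $k=m$ of the following theorem, which is the main result
of~\cite{LMM22}. Given an ordering $v_1,\ldots,v_m$ of $V(F)$, let $N_{<i}(v)$ count the neighbors
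of $v$ among $v_1,\ldots,v_{i-1}$.

\begin{theorem}[Liu--Mubayi--Munh\'{a} Correia~\cite{LMM22}]\label{THM:main}
Suppose that an ordering $v_1,\ldots,v_m$ of $V(F)$, an index $k\in[m]$, and a real number $d$ have
the following properties:
\begin{itemize}
\item the vertices $v_k,\ldots,v_m$ induce a forest,
\item $N_{<i}(v_i)+N_{<i}(v_j)\le 2d$ whenever $v_iv_j$ is an edge with $i<j$ and $i<k$, and
\item $N_{<k}(v_i)+N_{<k}(v_j)\le 2d$ whenever $v_iv_j$ is an edge with $k\le i<j$.
\end{itemize}
Then $\exp(F)\le 1-\frac{1}{2d+1}$.
\end{theorem}

Its main application is to the Petersen graph $\mathbf{P}$, for which~\cite{CFZ14} gives the
exponent $3/4$.

\begin{theorem}[Liu--Mubayi--Munh\'{a} Correia~\cite{LMM22}]\label{THM:Petersen}
The Petersen graph satisfies $\exp(\mathbf{P})\le\frac23$.
\end{theorem}

The proof of Theorem~\ref{THM:main} in~\cite{LMM22}, which is the only one we know of, has three
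parts. A lemma finds a vertex with many neighbors in several sets at once (Lemma~2.1 there). An
induction embeds $v_1,\ldots,v_{k-1}$ while tracking the losses in the candidate sets (Claim~2.5).
A second induction, on leaves, embeds the forest (Lemma~2.4).

We show that the two kinds of vertices need not be distinguished. A single vertex and the final
forest are both forests to which no later vertex sends two edges, and this property is all that is
needed to embed them.

Let $(B_1,\ldots,B_\ell)$ be an ordered partition of $V(F)$ into \textit{layers}, and let $w_t(v)$
be the number of neighbors of $v$ in $B_1\cup\cdots\cup B_{t-1}$. We call the partition a
\textit{$d$-layering} if for every $t\in[\ell]$,
\begin{enumerate}[label=(\alph*)]
\item $F[B_t]$ is a forest, and each vertex of a later layer has at most one neighbor in $B_t$, and
\item $w_t(u)+w_t(v)\le 2d$ for every edge $uv$ with $u\in B_t$ and
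$v\in B_t\cup\cdots\cup B_\ell$.
\end{enumerate}
The hypothesis of Theorem~\ref{THM:main} says exactly that
$\{v_1\},\ldots,\{v_{k-1}\},\{v_k,\ldots,v_m\}$ is a $d$-layering. We prove the following
statement, in which the host graph need not be pseudorandom.

\begin{theorem}\label{THM:sparse-pair}
Suppose that $F$ has a $d$-layering, and let $0<q\le1$. Then every $F$-free graph $G$ on $n\ge m$
vertices contains disjoint sets $X,Y\subset V(G)$ with
\begin{align*}
e(X,Y)<q|X||Y|\qquad\text{and}\qquad
|X||Y|\ge\frac{q^{2d}}{4\Delta}\left\lfloor\frac nm\right\rfloor^2.
\end{align*}
\end{theorem}

\textbf{Remark.}
The tools we use are known. Extracting a sparse pair from a failed greedy embedding is an idea of
Erd\H{o}s and Hajnal~\cite{EH89} and of Graham, R\"{o}dl, and Ruci\'{n}ski~\cite{GRR00} (see
also~\cite[Lemma~2.1]{FS08}). Pruning candidate sets from the leaves of a forest towards its roots
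is used in~\cite[Lemma~2.4]{LMM22}, and is known in constraint satisfaction as directional arc
consistency~\cite{Fre82,DP87}. There a candidate survives if it has one neighbor in each relevant
set. We ask instead for a $q$-fraction of each set, and we include the sets of later layers in the
test. The pruning then does the work of the greedy embedding as well. Since later layers are not
themselves pruned, there are no accumulating losses to track.

The idea of using several forests also appears in~\cite[Theorem~2.6]{LMM22}, which is stated there
without proof. Its hypotheses differ from (a) and (b), and we make no claim about it.
\bigskip

In Section~\ref{SUBSEC:sparse-pair} we prove Theorem~\ref{THM:sparse-pair}. We deduce
Theorem~\ref{THM:main} in Section~\ref{SUBSEC:general} and Theorem~\ref{THM:Petersen} in
Section~\ref{SUBSEC:Petersen}. The proofs use no outside results.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
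\section{Upper bounds from sparse pairs}\label{SEC:proofs}

\subsection{Proof of Theorem~\ref{THM:sparse-pair}}\label{SUBSEC:sparse-pair}

\begin{proof}
Label the vertices of $F$ by $1,\ldots,m$, one layer after another, listing each tree of a layer
from a root outwards. By (a), every vertex has at most one smaller neighbor in each layer. Fix
disjoint sets $V_1,\ldots,V_m\subset V(G)$ of size $s=\lfloor n/m\rfloor$.

Consider an embedding $i\mapsto x_i\in V_i$ of $F[B_1\cup\cdots\cup B_{t-1}]$. For each unembedded
vertex $j$, let the \textit{candidate set} $X_j$ consist of the vertices of $V_j$ that are adjacent
to the images of all embedded neighbors of $j$. Call the embedding \textit{good} if
$|X_j|\ge q^{w_t(j)}s$ for every such $j$. The empty embedding is good. Fix a good embedding with
$t$ as large as possible. Since $G$ is $F$-free, $t\le\ell$.

Put $Y_j=X_j$ for $j$ in the layers after $B_t$. For $i\in B_t$, in decreasing order, define
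\begin{align}\label{equ:prune}
Y_i=\bigl\{x\in X_i\colon |N(x)\cap Y_j|\ge q|Y_j|\text{ for every neighbor $j>i$ of $i$}\bigr\}.
\end{align}

Suppose that all these sets are nonempty. Choose $x_i\in Y_i$ for $i\in B_t$, in increasing order,
taking $x_i\in N(x_h)$ if $i$ has a smaller neighbor $h\in B_t$. This is possible because $h$ is
unique and $x_h\in Y_h$ has at least $q|Y_i|>0$ neighbors in $Y_i$. As $Y_i\subset X_i$, we have
extended the embedding to $B_t$. A later vertex $j$ with no neighbor in $B_t$ keeps its candidate
set. Any other later vertex $j$ has exactly one neighbor $i\in B_t$, and by~\eqref{equ:prune} its
new candidate set $N(x_i)\cap X_j$ has size at least $q|X_j|$. So the extension is good, contrary
to the choice of $t$.

Hence some $Y_i$ is empty, and we may take the largest $i\in B_t$ with $|Y_i|<|X_i|/2$. Each vertex
of $X_i\setminus Y_i$ fails the test in~\eqref{equ:prune} for one of at most $\Delta$ neighbors
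$j>i$. So for one such $j$ the set
\begin{align*}
X=\bigl\{x\in X_i\colon |N(x)\cap Y_j|<q|Y_j|\bigr\}
\end{align*}
has more than $|X_i|/(2\Delta)$ elements. Let $Y=Y_j$. Then $X$ and $Y$ are disjoint, and
$e(X,Y)<q|X||Y|$. Moreover $|Y|\ge|X_j|/2$, by the choice of $i$ if $j\in B_t$ and by definition
otherwise. Therefore, by (b),
\begin{align*}
|X||Y|\ge\frac{|X_i||X_j|}{4\Delta}\ge\frac{q^{w_t(i)+w_t(j)}s^2}{4\Delta}
\ge\frac{q^{2d}s^2}{4\Delta}. &\qedhere
\end{align*}
\end{proof}

\textbf{Remark.}
The same proof counts copies of $F$. Let $G$ be any graph on $n\ge m$ vertices with no pair $X,Y$
as in Theorem~\ref{THM:sparse-pair}. By the last paragraph of the proof, every good embedding has
$|Y_i|\ge|X_i|/2$ throughout the next layer, and by the paragraph before it, every permitted choice
of the $x_i$ is again good. A vertex with $b$ smaller neighbors thus has at least $q^bs/2$ possible
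images, so $G$ contains at least $q^{e(F)}(s/2)^m$ labeled copies of $F$.

\subsection{Upper bound for general graphs}\label{SUBSEC:general}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
We prove the bound for every $F$ that has a $d$-layering. Note that $d\ge0$, since $F$ has an edge.
Let $G$ be an $F$-free $(p,\alpha)$-jumbled graph on $n\ge m$ vertices with $p>0$. Take $X$ and $Y$
from Theorem~\ref{THM:sparse-pair} with $q=p/2$. Then~\eqref{equ:jumbled} gives
\begin{align}\label{equ:alpha}
\alpha>\frac p2\sqrt{|X||Y|}\ge\frac{(p/2)^{d+1}}{2\sqrt\Delta}\left\lfloor\frac nm\right\rfloor.
\end{align}
Now fix $C$, suppose that $\alpha\le C\sqrt{pn}$, and let $\beta=1-\frac1{2d+1}\ge0$.
By~\eqref{equ:alpha} we have $p^{2d+1}n=O(1)$, that is, $pn=O(n^\beta)$. Hence
$2e(G)\le pn^2+\alpha n=O(n^{1+\beta})$. This also holds if $p=0$, since then $\alpha=0$ and $G$
has no edges. It follows that $\exp(F)\le\beta$.
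\end{proof}

\textbf{Remark.}
The proof in~\cite{LMM22} finds $F$ whenever $\alpha<p^{d+1}n/K$ with $K>m4^m$, and this
quantitative form is contained in~\eqref{equ:alpha}. Indeed, each term in (b) is at most
$\Delta-1$, so we may assume that $d\le\Delta-1\le m-2$. As $\lfloor n/m\rfloor\ge n/(2m)$, it is
enough to have $K\ge 2^{d+3}m\sqrt\Delta$, and this number is at most $m4^m$.

\subsection{Upper bound for the Petersen graph}\label{SUBSEC:Petersen}

\begin{proof}[Proof of Theorem~\ref{THM:Petersen}]
View $\mathbf{P}$ as the graph on the $2$-subsets of $[5]$ in which disjoint sets are adjacent, and
let
\begin{align*}
B_1=\{12,34\},\quad B_2=\{13,24\},\quad B_3=\{14,23\},\quad B_4=\{15,25,35,45\}.
\end{align*}
The layers $B_1,B_2,B_3$ are the edges of an induced matching, and $B_4$ is independent. The vertex
$i5$ has exactly one neighbor in each of $B_1,B_2,B_3$, namely the set that omits $i$. So (a)
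holds. An edge $uv$ as in (b) has $t\le3$, $w_t(u)=0$, and $w_t(v)\le t-1\le2$. Thus we have a
$1$-layering, and Section~\ref{SUBSEC:general} gives $\exp(\mathbf{P})\le\frac23$.
\end{proof}

\textbf{Remark.}
Here~\eqref{equ:alpha} reads $\alpha>p^2\lfloor n/10\rfloor/(8\sqrt3)$. So for $n\ge30$ and $p>0$,
every $n$-vertex $(p,\alpha)$-jumbled graph with $\alpha\le p^2n/200$ contains $\mathbf{P}$. This
recovers~\cite[Theorem~2.3]{LMM22}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{Alon94}
N.~Alon. Explicit Ramsey graphs and orthonormal labelings.
\textit{Electron. J. Combin.}, 1:R12, 1994.

\bibitem{CFZ14}
D.~Conlon, J.~Fox, and Y.~Zhao. Extremal results in sparse pseudorandom graphs.
\textit{Adv. Math.}, 256:206--290, 2014.

\bibitem{DP87}
R.~Dechter and J.~Pearl. Network-based heuristics for constraint-satisfaction problems.
\textit{Artificial Intelligence}, 34:1--38, 1987.

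\bibitem{EH89}
P.~Erd\H{o}s and A.~Hajnal. Ramsey-type theorems.
\textit{Discrete Appl. Math.}, 25:37--52, 1989.

\bibitem{FS08}
J.~Fox and B.~Sudakov. Induced Ramsey-type theorems.
\textit{Adv. Math.}, 219:1771--1800, 2008.

\bibitem{Fre82}
E.~C. Freuder. A sufficient condition for backtrack-free search.
\textit{J. ACM}, 29:24--32, 1982.

\bibitem{GRR00}
R.~L. Graham, V.~R\"{o}dl, and A.~Ruci\'{n}ski. On graphs with linear Ramsey numbers.
\textit{J. Graph Theory}, 35:176--192, 2000.

\bibitem{HIV26}
J.~Han, F.~Ihringer, and H.~Van Maldeghem. Optimally pseudorandom $K_4$-free graphs.
arXiv:2609.32461, 2026.

\bibitem{KRSSS07}
Y.~Kohayakawa, V.~R\"{o}dl, M.~Schacht, P.~Sissokho, and J.~Skokan. Tur\'{a}n's theorem for
pseudo-random graphs. \textit{J. Combin. Theory Ser. A}, 114:631--657, 2007.

\bibitem{KS06}
M.~Krivelevich and B.~Sudakov. Pseudo-random graphs. In \textit{More Sets, Graphs and Numbers},
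pages 199--262. Springer, 2006.

\bibitem{LMM22}
X.~Liu, D.~Mubayi, and D.~Munh\'{a} Correia. Tur\'{a}n problems in pseudorandom graphs.
arXiv:2209.12103, 2022.

\bibitem{Tho87}
A.~Thomason. Pseudo-random graphs. \textit{Ann. Discrete Math.}, 33:307--331, 1987.

\end{thebibliography}
\end{document}
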